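# Sharp bounds on causal effects with unknown misclassification rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many sharp bounds on causal effects are values of linear programs. Non-differential misclassification at unknown rates appears to destroy this structure, because the rates multiply the unknown probabilities. We show that it does not. If one binary variable is misclassified, every such problem remains a linear program, with two more unknowns. The same holds for a multi-level variable whose misclassification matrix has an inverse with non-positive off-diagonal entries, and it fails for unrestricted matrices with three levels. We then obtain sharp bounds on the average causal effect in the instrumental variable model with a misclassified treatment and without monotonicity. For a binary instrument, we also obtain all testable implications. Misclassification can reverse the sign of the effect indicated by the Balke–Pearl bounds, but not a sign indicated by the natural bounds.

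**Keywords:** Instrumental inequality; Linear programming; M-matrix; Measurement error; Partial identification

## 1. Introduction

Bounds describe what data can say about a causal effect that is not identified. Robins (1989) and Manski (1990) derive the natural bounds on the average causal effect with an instrumental variable. Balke and Pearl (1997) obtain the sharp bounds by linear programming. Their method extends to multi-level variables and many other models (Richardson and Robins, 2014; Sachs et al., 2023; Song et al., 2024; Boushehrian et al., 2026).

These results require the variables to be recorded correctly. The usual alternative is non-differential misclassification, which leads to non-convex optimization when the rates are unknown. Molinari (2008) uses non-linear programs indexed by the misclassification matrix. Finkelstein et al. (2021) give linear programs that are sharp for a class of measurement models, and relax the other models. Duarte et al. (2024) solve general polynomial programs by branch and bound. Ura (2018) and Jiang and Ding (2020) find closed-form sharp bounds, but for the complier effect under monotonicity. To our knowledge, the Balke–Pearl problem with a non-differentially misclassified treatment has had neither an exact linear formulation nor explicit sharp testable implications.

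We give both. The formulation applies to every causal model that is linear in the absence of errors, and it handles all values of the rates in one program. For the instrumental variable model, it also decides whether the sign of the effect is identified when the instrument, treatment and outcome are all misclassified.

Inverting the misclassification matrix and requiring non-negative probabilities is an established step (Molinari, 2008; Jiang and Ding, 2020). Blanchard and Scott (2014) use a sign condition on the inverse, like ours, to recover mixture components. Our contribution is to take the entries of the inverse as unknowns of the causal program, and to work out the consequences. All proofs are in the Supplementary Material.

## 2. Notation and assumptions

All variables take finitely many values. Let $W$ be a variable with $K\ge2$ levels, $W'$ its recorded value, and $O$ the other observed variables. Write
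$$P(w,o)=\mathrm{pr}(W=w,O=o),\qquad p(w,o)=\mathrm{pr}(W'=w,O=o).$$
We observe $p$ but not $P$. The misclassification matrix $\Pi$ has entries $\Pi_{wv}=\mathrm{pr}(W'=v\mid W=w)$.

**Assumption 1.** The misclassification is non-differential: $W'$ is independent of $O$ given $W$.

A causal model restricts the pair $(P,\theta)$, where $\theta$ is a scalar target. We call the model *linear* if there are matrices $A,B$ and a vector $c$ such that it allows $(P,\theta)$ exactly when
$$Aq=BP,\qquad \theta=c^{\mathsf T}q\qquad\text{for some } q\ge0. \tag{1}$$
Here $P$ is viewed as a vector, and $A,B,c$ may depend on the distribution of $O$. The *identified set* consists of all values of $\theta$ that are compatible with $p$ and the assumptions. Its extremes are the sharp bounds.

Our main example has an instrument $Z$, a treatment $D$ and an outcome $Y$. Let $Y_d$ be the potential outcome under treatment level $d$.

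**Assumption 2.** (a) $Y=Y_D$; (b) $Z$ is independent of the vector of all potential outcomes $Y_d$; (c) every level of $Z$ has positive probability.

We do not assume monotonicity. For a binary treatment, the target is the average causal effect $\tau=E(Y_1-Y_0)$.

## 3. Linear programs under non-differential misclassification

A *generator* is a $K\times K$ matrix $Q$ with off-diagonal entries $t_{wv}\ge0$ and zero row sums.

**Assumption 3.** $\Pi=(I-Q)^{-1}$ for some generator $Q$.

For a binary variable, write $\mathrm{SN}=\Pi_{11}$, $\mathrm{SP}=\Pi_{00}$ and $r=\mathrm{SN}+\mathrm{SP}-1$.

**Lemma 1.** For every generator $Q$, the matrix $(I-Q)^{-1}$ exists and is stochastic. If $K=2$, Assumption 3 holds if and only if $r>0$, and then
$$t_{10}=(1-\mathrm{SN})/r,\qquad t_{01}=(1-\mathrm{SP})/r,\qquad 1+t_{10}+t_{01}=1/r.$$

For binary variables, Assumption 3 is therefore the usual condition that the record is positively associated with the truth. For $K\ge3$, it says that the record moves among the levels as a Markov chain for an exponentially distributed time. One example is replacement, with unknown probability below one, by a draw from an unknown distribution.

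Define
$$P_Q(w,o)=p(w,o)+\sum_{v\ne w}\{t_{wv}\,p(w,o)-t_{vw}\,p(v,o)\}. \tag{2}$$

**Theorem 1.** In any linear model, under Assumptions 1 and 3, the identified set for $\theta$ is
$$\{c^{\mathsf T}q:\ Aq=BP_Q,\ \ P_Q\ge0,\ \ q\ge0,\ \ t_{wv}\ge0\text{ for } w\ne v\}. \tag{3}$$
Thus it is a closed interval or empty, and the sharp bounds are the values of two linear programs in $(q,Q)$. The observed distribution is compatible with the assumptions if and only if these programs are feasible.

Theorem 1 adds $K(K-1)$ unknowns to the error-free program. Linear restrictions on $Q$ can be added without losing sharpness. For $K=2$, these include one-sided errors and any interval restrictions on $\mathrm{SN}$ and $\mathrm{SP}$, because
$$\mathrm{SN}=\frac{1+t_{01}}{1+t_{10}+t_{01}},\qquad \mathrm{SP}=\frac{1+t_{10}}{1+t_{10}+t_{01}}.$$

Assumption 3 also has an epidemiological meaning. Non-differential errors attenuate the risk difference for a binary exposure (Bross, 1954), but can reverse a trend across several levels (Dosemeci et al., 1990). For a binary outcome, let $m_w=\mathrm{pr}(Y=1\mid W=w)$ and $m'_w=\mathrm{pr}(Y=1\mid W'=w)$. The next result is a form of the maximum principle for inverse M-matrices (Dellacherie et al., 2014).

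**Theorem 2.** Let $\Pi$ be invertible, and let every level of $W$ have positive probability. Under Assumption 1 with $O=Y$, Assumption 3 holds if and only if, for all true risks, $m_w\ge m'_w$ whenever $w$ maximizes $m'$. In that case, also $m_w\le m'_w$ whenever $w$ minimizes $m'$.

Under Assumption 3, the contrast between the levels with the highest and lowest observed risks thus has the correct sign and is biased toward zero.

For $K\ge3$, Assumption 3 cannot be replaced by the condition that most records are correct.

**Theorem 3.** Let $W$ and $O$ have three levels, and let $\theta=\mathrm{pr}(W=1,O=1)$. Impose only Assumption 1 and $\Pi_{ww}>1/2$ for all $w$. There is an observed distribution for which the identified set is $\{2/9,\,1/3\}$.

This set is not the image of a convex set under a linear map, so no representation like (3) exists. Disconnected sets of stochastic factorizations were studied by Mond et al. (2003).

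## 4. Bounds on $\tau$ with a misclassified treatment

Take $W=D$ and $O=(Z,Y)$. Write
$$P_z(y,d)=\mathrm{pr}(Y=y,D=d\mid Z=z),\qquad p_z(y,d)=\mathrm{pr}(Y=y,D'=d\mid Z=z).$$
The instrumental variable model is linear for any numbers of levels, and for any target that is linear in the joint distribution of the potential outcomes; see §S2. Theorem 1 therefore gives sharp bounds in all these cases.

The program is small when $D$ and $Y$ are binary, with values in $\{0,1\}$. Put $s=t_{10}$ and $t=t_{01}$, so that (2) becomes
$$P_z(y,1)=(1+s)p_z(y,1)-t\,p_z(y,0),\qquad P_z(y,0)=(1+t)p_z(y,0)-s\,p_z(y,1). \tag{4}$$
Let $q_{ij}=\mathrm{pr}(Y_0=i,Y_1=j)$.

**Theorem 4.** Suppose that $D$ and $Y$ are binary, and that only $D$ is misclassified, with $r_D>0$. Under Assumptions 1 and 2, the identified set for $\tau$ is the range of $q_{01}-q_{10}$ over all probability vectors $q$ and all $s,t\ge0$ such that, for all $z,y,i,j$,
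$$0\le P_z(y,0)\le q_{y0}+q_{y1},\qquad 0\le P_z(y,1)\le q_{0y}+q_{1y},\qquad q_{ij}\le P_z(i,0)+P_z(j,1), \tag{5}$$
where $P_z$ is given by (4).

The program has five free unknowns, however many levels the instrument has. Setting $s=t=0$ recovers the error-free characterization of Richardson and Robins (2014).

We next consider testable implications. Without errors, Pearl (1995) shows that $\sum_y\max_zP_z(y,d)\le1$ for every $d$. The next theorem gives the exact replacement for a binary instrument.

**Theorem 5.** Suppose that $Z$ is binary and only $D$ is misclassified. The observed distribution is compatible with Assumptions 1–3 if and only if, for every $d$, there are numbers $a_v\ge0$ $(v\ne d)$ such that
$$f_z(y)=p_z(y,d)-\sum_{v\ne d}a_v\,p_z(y,v)$$
is non-negative for all $y,z$ and satisfies $\sum_y\max_z f_z(y)\le1$.

For a binary treatment, the auxiliary numbers can be eliminated. Let $\kappa_d$ be the minimum of $p_z(y,d)/p_z(y,1-d)$ over all $(y,z)$ with a positive denominator. Set $\kappa_d=0$ if there is no such pair.

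**Corollary 1.** Suppose that $Z$ and $D$ are binary, and that only $D$ is misclassified. The observed distribution is compatible with Assumptions 1 and 2 and $r_D>0$ if and only if
$$\sum_y\max_{z=0,1}\{p_z(y,d)-\kappa_d\,p_z(y,1-d)\}\le1\qquad(d=0,1). \tag{6}$$

Misclassification can explain a violation of Pearl's inequality exactly when (6) holds. If $\kappa_d=0$, the inequality for level $d$ is not weakened at all.

## 5. Results under high compliance

In this section, $Z$, $D$ and $Y$ are binary, and only $D$ is misclassified, with $r_D>0$. The program in Theorem 4 has an explicit solution in two common situations.

First, suppose that the instrument has a strong effect on the recorded treatment.

**Theorem 6.** Suppose that $p_1(y,1)\ge p_0(y',1)$ and $p_0(y,0)\ge p_1(y',0)$ for all $y,y'$. Under Assumptions 1 and 2, the sharp bounds are
$$p_1(1,1)+p_0(0,0)-1\le\tau\le1-p_1(0,1)-p_0(1,0).$$

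These bounds are also sharp without errors. In this situation, allowing for misclassification costs nothing.

Second, suppose that no unit in the control arm is recorded as treated.

**Theorem 7.** Suppose that $p_0(y,1)=0<p_1(y,1)$ for $y=0,1$. Define
$$s_*=\max\left\{0,\ \max_y\frac{p_1(y,0)-p_0(y,0)}{p_1(y,1)}\right\},\qquad s^*=\min_y\frac{p_1(y,0)}{p_1(y,1)}.$$
The observed distribution is compatible with Assumptions 1 and 2 if and only if $s_*\le s^*$. In that case, the sharp bounds are
$$(1+s_*)p_1(1,1)-p_0(1,0)\le\tau\le1-(1+s_*)p_1(0,1)-p_0(1,0).$$

If $s_*=0$, these are again the error-free bounds. If $0<s_*\le s^*$, the error-free model is refuted, but Theorem 7 still applies.

## 6. The sign of $\tau$ under simultaneous misclassification

We now allow errors in all three variables, with $D$ and $Y$ binary.

**Assumption 4.** $\mathrm{pr}(Z',D',Y'\mid Z,D,Y)=\mathrm{pr}(Z'\mid Z)\,\mathrm{pr}(D'\mid D)\,\mathrm{pr}(Y'\mid Y)$, with $r_D>0$ and $r_Y>0$.

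In this section, $p_z(y,d)=\mathrm{pr}(Y'=y,D'=d\mid Z'=z)$, for the levels of $Z'$ with positive probability. Let $[L,U]$ be the interval that Theorem 4 gives for these probabilities.

**Theorem 8.** The observed distribution is compatible with Assumptions 2 and 4 if and only if (5) is feasible. In that case, the identified set for $r_Y\tau$ is $[L,U]$, and:

- (a) if $L>0$, then $L$ is the sharp lower bound on $\tau$;
- (b) if $U<0$, then $U$ is the sharp upper bound on $\tau$;
- (c) if $L\le0\le U$, then $\tau=0$ is compatible with the data.

Errors in the instrument and outcome thus change neither the testable implications nor the conclusion about the sign. In particular, (6) remains necessary and sufficient when $Z'$ is binary.

Finally, consider an analyst who ignores all errors and reports the natural bounds
$$L'=\max_{z,z'}\{p_z(1,1)+p_{z'}(0,0)-1\},\qquad U'=\min_{z,z'}\{1-p_z(0,1)-p_{z'}(1,0)\}.$$

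**Theorem 9.** Under Assumptions 2 and 4, $L'\le r_Dr_Y\tau\le U'$.

Since $0<r_Dr_Y\le1$, a positive $L'$ remains a valid lower bound, and a negative $U'$ remains a valid upper bound. The complier effect behaves differently: errors in the treatment inflate its usual estimand (Jiang and Ding, 2020). Example 3 shows that Theorem 9 fails with the Balke–Pearl bounds in place of the natural bounds.

## 7. Illustrations

The first two examples use counts tabulated by Jiang and Ding (2020), with their coding. We treat sample proportions as population values. Cells are listed in the order $(y,d)=(1,1),(1,0),(0,1),(0,0)$.

**Example 1.** The IMPROVE trial compares two strategies for repairing a ruptured aortic aneurysm. The counts are $(107,68,42,42)$ for $Z=1$ and $(24,131,8,79)$ for $Z=0$. The conditions of Theorem 6 hold. The sharp bounds are $[-0.260,\,0.297]$, whether or not the treatment is misclassified.

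**Example 2.** In the vitamin A trial of Sommer and Zeger (1991), the counts are $(9663,2385,12,34)$ for $Z=1$ and $(0,11514,0,74)$ for $Z=0$. Theorem 7 applies with $s_*=0$. The sharp bounds are $[-0.195,\,0.005]$, as found by Balke and Pearl (1997) without errors.

**Example 3.** Let
$$p_1=(0.48,\,0.32,\,0.04,\,0.16),\qquad p_0=(0.10,\,0,\,0.50,\,0.40).$$
These probabilities satisfy Pearl's inequality. The Balke–Pearl bounds are $[0.02,\,0.18]$, so the treatment appears beneficial. With a misclassified treatment, the sharp bounds are $[-0.10,\,0.20]$. The value $\tau=-0.10$ occurs with $\mathrm{SN}=1$ and $\mathrm{SP}=0.8$. Section S5 gives the calculation.

## 8. Discussion

### 8.1 Further comments on multi-level variables

Assumption 3 is a real restriction for $K\ge3$. If level $w$ can be recorded as $v$, and $v$ as $u$, it implies that $w$ can be recorded as $u$. It therefore allows errors that become rarer with distance on an ordinal scale, but not errors confined to all adjacent levels. We do not give sharp bounds for unrestricted matrices. By Theorem 3, they require a method that can handle non-convex identified sets.

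### 8.2 Further comments on several misclassified variables

With two misclassified variables, the true probabilities are bilinear in the two generators. Theorem 8 avoids this difficulty for the testable implications, the sign, and the bound nearest zero when the sign is identified. It does not give the other sharp bounds on $\tau$. For each fixed sensitivity and specificity of $Y$, they follow from Theorem 4, which leaves a two-dimensional search.

---

# Supplementary Material

Sections S1–S4 prove the results of §§3–6, in order. Section S5 verifies Example 3.

We use the supply–demand form of Hall's theorem. Put non-negative masses with equal totals on the two sides of a finite bipartite graph. They have a coupling supported on the edges if and only if every subset of the first side has mass at most that of its set of neighbours.

## S1. Proofs for §3

*Proof of Lemma 1.* Choose $\lambda\ge\max_w|Q_{ww}|$. The matrix $\lambda I+Q$ is non-negative with row sums $\lambda$. Hence
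$$(I-Q)^{-1}=\sum_{j\ge0}(1+\lambda)^{-j-1}(\lambda I+Q)^j$$
converges and is non-negative. Its rows sum to one because $Q\mathbf 1=0$.

For $K=2$, order the levels as $0,1$. Then $\det\Pi=r$, and for $r\ne0$,
$$\Pi^{-1}=\frac1r\begin{pmatrix}\mathrm{SN}&-(1-\mathrm{SP})\\-(1-\mathrm{SN})&\mathrm{SP}\end{pmatrix}.$$
If $r>0$, then $I-\Pi^{-1}$ is a generator with the stated entries. Their sum is $(1-r)/r$. If $r<0$, then $(1-\mathrm{SN})+(1-\mathrm{SP})>1$, so $\Pi^{-1}$ has a positive off-diagonal entry and Assumption 3 fails. ∎

*Proof of Theorem 1.* Under Assumption 1, $p(\cdot,o)=\Pi^{\mathsf T}P(\cdot,o)$ for each $o$. Under Assumption 3, this gives
$$P(\cdot,o)=(I-Q)^{\mathsf T}p(\cdot,o)=P_Q(\cdot,o).$$
By (1), the true $\theta$ belongs to (3).

Conversely, let $(q,Q)$ satisfy the constraints in (3). Since $Q\mathbf 1=0$, we have $\sum_wP_Q(w,o)=\sum_wp(w,o)$. Thus $P_Q$ is a probability distribution with the observed distribution of $O$, and it has the same $A,B,c$. By (1), some distribution in the causal model has law $P_Q$ for $(W,O)$ and target $c^{\mathsf T}q$.

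By Lemma 1, $\Pi=(I-Q)^{-1}$ is stochastic. Generate $W'$ from $W$ through $\Pi$, using randomness independent of everything else. Assumptions 1 and 3 then hold, and the law of $(W',O)$ is given by $\Pi^{\mathsf T}P_Q(\cdot,o)=p(\cdot,o)$.

Finally, $P_Q$ is affine in $Q$ for fixed $p$. The constraints define a polyhedron, whose image under a linear function is a closed interval or empty. ∎

*Proof of Theorem 2.* Let $N=\Pi^{-1}$, $\pi_w=\mathrm{pr}(W=w)$ and $\pi'_v=\mathrm{pr}(W'=v)$. Every $\pi'_v$ is positive, because $\Pi$ has no zero column. Assumption 1 gives
$$\pi_wm_w=\sum_v\pi'_vm'_vN_{vw},\qquad \pi_w=\sum_v\pi'_vN_{vw}.$$
Therefore
$$\pi_w(m_w-m'_w)=\sum_{v\ne w}\pi'_vN_{vw}(m'_v-m'_w). \tag{S1}$$
Since $N\mathbf 1=\mathbf 1$, Assumption 3 is equivalent to $N_{vw}\le0$ for all $v\ne w$. In that case, (S1) gives both stated inequalities.

Suppose instead that $N_{vw}>0$ for some $v\ne w$. Set $m'_v=1/2-\varepsilon$ and all other observed risks to $1/2$. For small $\varepsilon>0$, the true risks determined by (S1) lie in $(0,1)$. Level $w$ maximizes $m'$, but (S1) gives $m_w<m'_w$. ∎

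*Proof of Theorem 3.* Read the indices modulo three. Let $O$ be uniform, and let $X_{ov}=\mathrm{pr}(W'=v\mid O=o)$ satisfy
$$X_{oo}=2/3,\qquad X_{o,o+1}=1/3,\qquad X_{o,o+2}=0.$$
Assumption 1 says that $X=R\Pi$, where $R_{ow}=\mathrm{pr}(W=w\mid O=o)$.

From $X_{o,o+2}=0$ and $\Pi_{o+2,o+2}>0$, we obtain
$$R_{o,o+2}=0,\qquad R_{oo}\Pi_{o,o+2}=0,\qquad R_{o,o+1}\Pi_{o+1,o+2}=0.$$
If $R_{oo}=0$, then $X_{oo}=\Pi_{o+1,o}<1/2$, a contradiction. Hence $\Pi_{o,o+2}=0$ for every $o$.

Put $e_o=\Pi_{o,o+1}$ and $\rho_o=R_{o,o+1}$. We now have
$$\rho_oe_{o+1}=0,\qquad (1-\rho_o)(1-e_o)=2/3.$$
If $e_{o+1}>0$, then $\rho_o=0$ and $e_o=1/3$. Going around the cycle shows that either all $e_o=1/3$ or all $e_o=0$. The solutions are thus $(R,\Pi)=(I,X)$ and $(X,I)$. Both satisfy the assumptions, and they give $\theta=1/3$ and $\theta=2/9$. ∎

## S2. Proofs for §4

We first check that the instrumental variable model is linear. Let $u=(u_d)_d$ denote a value of the vector of potential outcomes. Let $q_z(u,d)$ be the probability of this value and of $D=d$, given $Z=z$. Assumption 2 holds exactly when the $q_z$ are non-negative and
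$$\sum_dq_z(u,d)\ \text{does not depend on }z,\qquad \sum_{u:\,u_d=y}q_z(u,d)=P_z(y,d). \tag{S2}$$
Given the distribution of $Z$, the right-hand side is linear in $P$. Hence (S2) has the form (1).

*Proof of Theorem 4.* By Lemma 1 and Theorem 1, it suffices to show that (5) is equivalent to non-negativity of the $P_z$ together with solvability of (S2) with margin $q$.

Fix $z$, and join the type $(i,j)$ to the cells $(i,0)$ and $(j,1)$. A solution $q_z$ is a coupling of $q$ and $P_z$ on this graph. Hall's condition has three cases.

- A single type gives $q_{ij}\le P_z(i,0)+P_z(j,1)$.
- The two types with $Y_d=1-y$ are adjacent to all cells except $(y,d)$. They give $P_z(y,d)\le\mathrm{pr}(Y_d=y)$.
- Every other non-empty set of types is adjacent to all cells, and gives no restriction.

Together with non-negativity, these are the inequalities (5). Also $\tau=q_{01}-q_{10}$. ∎

The next lemma concerns the error-free model. Results of this kind appear in Kitagawa (2021), Kédagni and Mourifié (2020) and Song et al. (2024). We include a proof of the version that we need.

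**Lemma S1.** For binary $Z$, the distributions $P_0,P_1$ are compatible with Assumption 2 if and only if $M_d=\sum_y\max_zP_z(y,d)\le1$ for every $d$.

*Proof.* Necessity follows from $P_z(y,d)\le\mathrm{pr}(Y_d=y)$.

For sufficiency, let $g(y,d)=\min_zP_z(y,d)$ and $g_d=\sum_yg(y,d)$. For constants $c_d\in[0,1]$, define the residual measures
$$R_z(y,d)=P_z(y,d)-c_d\,g(y,d).$$
Both have mass $\rho=1-\sum_dc_dg_d$. Their combined mass at treatment level $d$ is
$$e_d=M_d+g_d-2c_dg_d,$$
and $\sum_de_d=2\rho$.

We can choose the constants so that $e_d\le\rho$ for every $d$. Start with all $c_d=1$, and suppose that $e_d>\rho$ for some $d$. Keep $c_d=1$, and decrease the other constants together to zero. At zero, $e_d=M_d-g_d\le1-g_d=\rho$. Hence $e_d=\rho$ at some intermediate point. There the other $e_v$ sum to $\rho$, so each is at most $\rho$.

By Hall's theorem, the treatment margins of $R_0$ and $R_1$ have a coupling in which the two treatments always differ. Indeed, the condition for a single level is $e_d\le\rho$, and any larger set is adjacent to every level. Extend this coupling to the outcomes, using their conditional distributions under $R_0$ and $R_1$. Then add mass $c_dg(y,d)$ on the event that both pairs equal $(y,d)$.

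This gives pairs $(V_z,D_z)$ with laws $P_z$, such that $V_0=V_1$ whenever $D_0=D_1$. Set $Y_{D_z}=V_z$ for $z=0,1$, and give the other potential outcomes a fixed value. Draw $Z$ independently, and put $D=D_Z$ and $Y=Y_D$. Assumption 2 holds. ∎

*Proof of Theorem 5.* Suppose that Assumptions 1–3 hold. Fix $d$, and let $\lambda=1+\sum_{v\ne d}t_{dv}\ge1$. By (2),
$$P_z(y,d)=\lambda\,p_z(y,d)-\sum_{v\ne d}t_{vd}\,p_z(y,v).$$
With $a_v=t_{vd}/\lambda$, we have $f_z(y)=P_z(y,d)/\lambda$. Lemma S1 gives the required inequality.

Conversely, assume the stated condition. If $\sum_y\max_zp_z(y,d)\le1$ for every $d$, take $Q=0$ and apply Lemma S1.

Otherwise, choose $d$ for which this sum exceeds one, and take the corresponding $a_v$. By continuity, there is $\eta\in(0,1]$ such that
$$\sum_y\max_z\Big\{p_z(y,d)-\eta\sum_{v\ne d}a_v\,p_z(y,v)\Big\}=1.$$
Set $t_{vd}=\eta a_v$ for $v\ne d$, and set all other off-diagonal entries of $Q$ to zero. By (2), $P_z(y,d)$ is the expression in braces, which is at least $f_z(y)\ge0$. For $v\ne d$, we have $P_z(y,v)=(1+\eta a_v)p_z(y,v)\ge0$.

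Thus $P_0$ and $P_1$ are distributions, with $M_d=1$. Since $\sum_vM_v\le\sum_{z,y,v}P_z(y,v)=2$, every other $M_v$ is at most one. Lemma S1 and Theorem 1 complete the proof. ∎

*Proof of Corollary 1.* For each $d$, Theorem 5 involves a single number $a\ge0$. If $p_z(y,1-d)$ vanishes identically, $a$ has no effect. Otherwise, $f_z\ge0$ is equivalent to $a\le\kappa_d$. The sum $\sum_y\max_zf_z(y)$ is non-increasing in $a$, so it suffices to check $a=\kappa_d$. ∎

## S3. Proofs for §5

Under Assumption 2, $E(Y_1)\ge P_z(1,1)$ and $E(Y_0)\le1-P_{z'}(0,0)$. Substituting (4), we obtain for all $z,z'$ that
$$\tau\ge p_z(1,1)+p_{z'}(0,0)-1+s\{p_z(1,1)-p_{z'}(0,1)\}+t\{p_{z'}(0,0)-p_z(1,0)\}. \tag{S3}$$

*Proof of Theorem 6.* Take $z=1$ and $z'=0$ in (S3). Both terms in braces are non-negative, which proves the lower bound. Replacing $Y$ by $1-Y$ proves the upper bound.

For sharpness, take $s=t=0$ and divide the population into three groups.

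- The first group is always treated, and has mass $p_0(y,1)$ on $Y_1=y$.
- The second group is never treated, and has mass $p_1(y,0)$ on $Y_0=y$.
- The third group has $D=Z$. It has mass $p_1(y,1)-p_0(y,1)$ on $Y_1=y$, and mass $p_0(y,0)-p_1(y,0)$ on $Y_0=y$.

The two measures for the third group are non-negative and have equal totals, so they can be coupled. With $Z$ drawn independently, this population reproduces $p_0$ and $p_1$.

The value of $Y_0$ in the first group and the value of $Y_1$ in the second are free. Hence $E(Y_1)$ ranges over $[p_1(1,1),\,1-p_1(0,1)]$ and, separately, $E(Y_0)$ ranges over $[p_0(1,0),\,1-p_0(0,0)]$. ∎

*Proof of Theorem 7.* By (4), $P_0(y,1)=-t\,p_0(y,0)$. Non-negativity forces $t=0$. Then $P_0(y,0)=p_0(y,0)$ sums to one, so $\mathrm{pr}(Y_0=y)=p_0(y,0)$. In the other arm,
$$P_1(y,1)=(1+s)p_1(y,1),\qquad P_1(y,0)=p_1(y,0)-s\,p_1(y,1).$$
The necessary conditions $s\ge0$ and $0\le P_1(y,0)\le p_0(y,0)$ are equivalent to $s_*\le s\le s^*$.

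For any such $s$, apply the construction in the previous proof to $P_0,P_1$, with the first group empty. It shows that these distributions are compatible with Assumption 2, and that $E(Y_1)$ can take every value in
$$[(1+s)p_1(1,1),\ 1-(1+s)p_1(0,1)].$$
By (5), no other value is possible. These intervals shrink as $s$ increases, so their union is the interval at $s_*$. Subtracting $E(Y_0)=p_0(1,0)$ gives the result. ∎

## S4. Proofs for §6

*Proof of Theorem 8.* Take any model satisfying Assumptions 2 and 4. Let $\varepsilon_Z,\varepsilon_D,\varepsilon_Y$ be independent uniform variables, independent of the model. Choose functions $\phi_Z,\phi_D,\phi_Y$ that use them to implement the three misclassification matrices. Define
$$Z^*=\phi_Z(Z,\varepsilon_Z),\qquad D^*=\phi_D(D,\varepsilon_D),\qquad Y^*_d=\phi_Y(Y_d,\varepsilon_Y),\qquad Y^*=Y^*_D.$$
By Assumption 4, $(Z^*,D^*,Y^*)$ has the observed distribution. Moreover, $Z^*$ is independent of $(Y^*_0,Y^*_1)$, and $D^*$ is independent of $(Z^*,Y^*)$ given $D$.

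This is a model in which only the treatment is misclassified. Since $E(Y^*_d)=1-\mathrm{SP}_Y+r_YE(Y_d)$, its average causal effect is $r_Y\tau$. Theorem 4 shows that (5) is feasible and that $r_Y\tau\in[L,U]$.

Conversely, Theorem 4 attains every point of $[L,U]$ with $Z'=Z$ and $Y'=Y$, so that $r_Y=1$. Statements (a)–(c) follow from this and from $0<r_Y\le1$. ∎

*Proof of Theorem 9.* Apply (S3) to the model constructed in the previous proof, whose effect is $r_Y\tau$. Choose $z,z'$ that attain $L'$. Then
$$p_z(1,1)-p_{z'}(0,1)=L'+\mathrm{pr}(Y'=1\mid Z'=z')\ge L',$$
$$p_{z'}(0,0)-p_z(1,0)=L'+\mathrm{pr}(Y'=0\mid Z'=z)\ge L'.$$
Hence $r_Y\tau\ge(1+s+t)L'=L'/r_D$, by Lemma 1. Replacing $Y$ and $Y'$ by $1-Y$ and $1-Y'$ gives the upper bound. ∎

## S5. More details for Example 3

The constraint $P_0(1,0)=-0.1s\ge0$ forces $s=0$. Then
$$P_1=(0.48-0.32t,\ 0.32+0.32t,\ 0.04-0.16t,\ 0.16+0.16t),$$
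$$P_0=(0.10,\ 0,\ 0.50-0.40t,\ 0.40+0.40t),$$
so non-negativity requires $0\le t\le1/4$.

Write $\tau=(q_{01}+q_{11})-q_{10}-q_{11}$. By (5),
$$\tau\ge P_1(1,1)-\{P_1(1,0)+P_1(0,1)\}-\{P_0(1,0)+P_0(1,1)\}=0.02-0.48t,$$
$$\tau\le1-P_0(0,1)-P_1(1,0)=0.18+0.08t.$$
Each row of the following table satisfies (5).

| $t$ | $q_{00}$ | $q_{01}$ | $q_{10}$ | $q_{11}$ | $\tau$ |
|---|---|---|---|---|---|
| $0$ | 0.16 | 0.38 | 0.36 | 0.10 | $0.02$ |
| $0$ | 0.20 | 0.48 | 0.30 | 0.02 | $0.18$ |
| $1/4$ | 0.20 | 0.30 | 0.40 | 0.10 | $-0.10$ |
| $1/4$ | 0.10 | 0.50 | 0.30 | 0.10 | $0.20$ |

The first two rows show that the error-free sharp bounds are $[0.02,\,0.18]$. The last two show that the sharp bounds under misclassification are $[-0.10,\,0.20]$. By Lemma 1, $(s,t)=(0,1/4)$ corresponds to $\mathrm{SN}=1$ and $\mathrm{SP}=0.8$.
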